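\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of hitting-time mixing\\ for the star transposition shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short, self-contained proof of the hitting-time theorem of Jain and Nestoridi \cite{JN} for the star transposition shuffle \((Y_t)\) on \(\mathfrak S_n\), with a stronger error bound. If \(\tau\) is the time by which all positions below the top have been chosen, then
\[
d_{\mathrm{TV}}(\mathcal L(Y_\tau),U_{\mathfrak S_n})\le\sqrt{2/n}
\qquad\text{for every } n\ge2.
\]
The proof follows a chi-square distance as the set of touched positions grows. Choosing a new position acts injectively and increases this distance by an explicit amount, while choosing old positions contracts it. No representation theory is used.
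\end{abstract}

\section{Introduction}
Many card shuffles become random abruptly, at a time that can be located precisely. The riffle shuffle \cite{BD} and random transpositions \cite{DS} are the standard examples. For shuffles by transpositions, the visible obstruction to mixing is often a card that has never moved. A hitting-time theorem asserts that the deck is nearly uniform at the very step at which this obstruction disappears.

Jain and Sawhney \cite{JS} proved a theorem of this kind for random transpositions, and Jain and Nestoridi \cite{JN} proved one for star transpositions. Both arguments rest on a fine description of the walk at deterministic times near cutoff, obtained from the representation theory of \(\mathfrak S_n\).

In this paper, we prove the theorem of \cite{JN} directly. We observe the walk only when it reaches a new position, and we derive a one-line recursion for its distance to uniformity at these times. The only spectral input is the spectral gap, for which we include a short proof.

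\subsection{Star transposition shuffle}
Let \(I_1,I_2,\ldots\) be independent and uniform on \([n]=\{1,\ldots,n\}\). The star transposition shuffle is given by
\[
Y_0=\mathrm{id},\qquad Y_t=Y_{t-1}\,(1\;I_t),
\]
where \((1\;1)=\mathrm{id}\). Permutations are composed as functions, and \(Y_t(i)\) is the card in position \(i\). Step \(t\) thus exchanges the cards in positions \(1\) and \(I_t\). We write \(\mathcal L(\cdot)\) for the law of a random variable, \(U_{\mathfrak S_n}\) for the uniform measure, and \(d_{\mathrm{TV}}(\mu,\nu)=\frac12\sum_\sigma|\mu(\sigma)-\nu(\sigma)|\).

The eigenvalues of this walk were computed by Flatto, Odlyzko, and Wales \cite{FOW}. Cutoff at time \(n\log n\) is due to Diaconis \cite{D1}, and the limit profile to Nestoridi \cite{N}.

\subsection{Random transposition shuffle}
The random transposition shuffle exchanges the cards in two independent uniform positions. Its hitting-time theorem was conjectured by Berestycki (see \cite[Conjecture 1.2]{T}). The proof in \cite{JS} has three stages. Character estimates approximate the law at a fixed time, inclusion--exclusion conditions this approximation on the set of untouched cards, and a marking scheme carries it forward to the hitting time. Shang, Shen, Zeng, and Zhang \cite{SSZZ} extended this method to random \(k\)-cycles.

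Jain and Nestoridi transfer the first stage to star transpositions by diagonalizing the two kernels together and estimating a sum over partitions. They then adapt the other two stages. To our knowledge, theirs is the only earlier proof for star transpositions. The argument below uses neither the comparison nor any of the three stages.

\subsection{Main result}
Let
\[
\tau:=\min\{t\ge0:\{2,\ldots,n\}\subseteq\{I_1,\ldots,I_t\}\}.
\]

\begin{thm}\label{thm:main}
For every \(n\ge2\),
\[
d_{\mathrm{TV}}(\mathcal L(Y_\tau),U_{\mathfrak S_n})\le\sqrt{2/n}.
\]
\end{thm}

Since \(\sqrt{2/n}\le\exp(-\sqrt{\log n})\) for large \(n\), this implies the bound \(\exp(-(\log n)^{1/2+o(1)})\) of \cite[Theorem 1.1]{JN}.

The key observation is that a position chosen for the first time still holds its original card, and this card moves to the top. The new deck therefore reveals which position was chosen, so none of the randomness in that choice is lost. As a result, passing from \(m\) to \(m+1\) touched positions multiplies the second moment of the density by only \(\frac{m+1}{m}\). While waiting for that step, the walk shuffles the \(m\) touched positions, which multiplies the variance of the density by at most \(\bigl(\frac{n-m}{n-m+1}\bigr)^2\). The growth factors have product \(n\) and the contraction factors have product \(n^{-2}\), so contraction wins.

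Several ingredients have precedents. The spectral gap is known from \cite{FOW}, and our proof of it is the induction of Handjani and Jungreis \cite{HJ} (see also \cite{CLR}), specialized to a star. Following a growing set of well-shuffled cards is the idea behind Broder's strong uniform time \cite[Chapter 4]{D2}. The fact that the first use of a star transposition can be undone appears in Goulden and Jackson's enumeration of star factorizations \cite[proof of Theorem 2.1]{GJ}. A related product formula in the group algebra is due to Campion Loth and Rattan \cite{CR}. Our contribution is the chi-square recursion that turns these ingredients into a hitting-time theorem.

\section{Spectral gap for the star transposition walk}\label{sec:gap}
This section proves the spectral estimate that we need. For \(1\in A\subseteq[n]\), let \(\mathfrak S_A\) be the group of permutations fixing every point outside \(A\). For \(f,g:\mathfrak S_A\to\mathbb R\), put \(\langle f,g\rangle=\sum_\sigma f(\sigma)g(\sigma)\) and \(\|f\|^2=\langle f,f\rangle\), and define
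\[
L_Af(\sigma):=\sum_{j\in A}\bigl(f(\sigma)-f(\sigma\,(1\;j))\bigr).
\]
The operator \(L_A\) is symmetric and annihilates constants, so it preserves the space of functions with sum zero. Its quadratic form is
\begin{equation}\label{eq:form}
\langle f,L_Af\rangle=\frac12\sum_{j\in A}\sum_{\sigma\in\mathfrak S_A}\bigl(f(\sigma)-f(\sigma\,(1\;j))\bigr)^2.
\end{equation}

\begin{lem}[{\cite{FOW,HJ}}]\label{lem:gap}
If \(f:\mathfrak S_A\to\mathbb R\) has sum zero, then \(\langle f,L_Af\rangle\ge\|f\|^2\).
\end{lem}

\begin{proof}
We use induction on \(|A|\). If \(|A|=1\), then \(f=0\). Let \(|A|\ge2\), and suppose the claim fails for \(A\). Then \(L_Af=\lambda f\) for some \(\lambda<1\) and some \(f\ne0\) with sum zero.

For \(c,i\in A\), let \(F_c(i)\) be the sum of \(f\) over the set \(\{\sigma:\sigma(i)=c\}\). Take \(i\ne1\). Right multiplication by \((1\;j)\) preserves this set when \(j\ne i\), and maps it onto \(\{\sigma:\sigma(1)=c\}\) when \(j=i\). Summing the eigenvalue equation over the set therefore gives \(F_c(i)-F_c(1)=\lambda F_c(i)\), that is,
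\[
F_c(1)=(1-\lambda)F_c(i).
\]
Hence, for fixed \(c\), the numbers \(F_c(i)\), \(i\in A\), all have the same sign. They add up to \(\sum_\sigma f(\sigma)=0\), so they all vanish.

Now fix \(i\in A\setminus\{1\}\). The sets \(\{\sigma:\sigma(i)=c\}\) are the left cosets of \(\mathfrak S_{A\setminus\{i\}}\), and we have shown that \(f\) has sum zero on each of them. Apply the induction hypothesis on each coset and add the results. This shows that the terms of \eqref{eq:form} with \(j\ne i\) already contribute at least \(\|f\|^2\). Thus \(\lambda\|f\|^2\ge\|f\|^2\), a contradiction.
\end{proof}

\section{Touched sets and the chi-square distance}\label{sec:touched}
In this section we follow the walk while the number of touched positions rises from \(m\) to \(m+1\). We treat first the steps that choose old positions, and then the single step that chooses a new one.

\subsection{Touched set notation}
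Let \(A_t:=\{1,I_1,\ldots,I_t\}\) be the touched set, and let \(\tau_m:=\min\{t:|A_t|=m\}\). Thus \(\tau_1=0\) and \(\tau_n=\tau\). When \(|A_t|=m\), the pair \((A_t,Y_t)\) lies in
\[
\Omega_m:=\{(A,\sigma):1\in A\subseteq[n],\ |A|=m,\ \sigma\in\mathfrak S_A\},
\qquad
N_m:=|\Omega_m|=\binom{n-1}{m-1}m!.
\]
The chi-square distance from a probability measure \(p\) on \(\Omega_m\) to the uniform measure is
\[
\chi^2(p):=N_m\sum_{\omega\in\Omega_m}\Bigl(p(\omega)-\frac1{N_m}\Bigr)^2
=N_m\sum_{\omega\in\Omega_m}p(\omega)^2-1.
\]
Let \(p_m\) be the law of \((A_t,Y_t)\) at \(t=\tau_m\). For \(m<n\), let \(q_m\) be its law at \(t=\tau_{m+1}-1\). Both are measures on \(\Omega_m\).

Condition on the history up to the stopping time \(\tau_m\), and write \(A=A_{\tau_m}\). For any \(k\ge0\), any \(i_1,\ldots,i_k\in A\), and any \(j\in[n]\setminus A\),
\begin{equation}\label{eq:word}
\text{the next \(k+1\) choices are \(i_1,\ldots,i_k,j\) with probability \(n^{-k-1}\).}
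\end{equation}

\subsection{Choosing old positions}
Strictly between \(\tau_m\) and \(\tau_{m+1}\), the walk performs a geometric number of star transpositions inside the touched set. The spectral gap turns these into a contraction.

\begin{lem}\label{lem:old}
For \(1\le m<n\),
\[
\chi^2(q_m)\le\Bigl(\frac{n-m}{n-m+1}\Bigr)^2\chi^2(p_m).
\]
\end{lem}

\begin{proof}
Fix a set \(A\ni1\) of size \(m\). The operator \(m-L_A\) sends \(f\) to \(\sum_{i\in A}f(\,\cdot\,(1\;i))\), so its norm is at most \(m<n\). Summing \eqref{eq:word} over \(k\), over \(i_1,\ldots,i_k\), and over the \(n-m\) values of \(j\), we obtain \(q_m(A,\cdot)=R_A\,p_m(A,\cdot)\), where
\[
R_A:=(n-m)\sum_{k\ge0}\frac{(m-L_A)^k}{n^{k+1}}=(n-m)\,(n-m+L_A)^{-1}.
\]
The operator \(R_A\) fixes constants. By Lemma~\ref{lem:gap}, its norm on functions with sum zero is at most \(\frac{n-m}{n-m+1}\).

By symmetry, \(A_{\tau_m}\) is uniform over its \(\binom{n-1}{m-1}\) possible values. Hence \(p_m(A,\cdot)-1/N_m\) has sum zero on \(\mathfrak S_A\), and so
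\[
\Bigl\|q_m(A,\cdot)-\frac1{N_m}\Bigr\|
\le\frac{n-m}{n-m+1}\,\Bigl\|p_m(A,\cdot)-\frac1{N_m}\Bigr\|.
\]
Square this, sum over \(A\), and multiply by \(N_m\).
\end{proof}

\subsection{Choosing a new position}
The effect of the step at time \(\tau_{m+1}\) can be computed exactly.

\begin{lem}\label{lem:new}
For \(1\le m<n\),
\[
1+\chi^2(p_{m+1})=\frac{m+1}{m}\bigl(1+\chi^2(q_m)\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq:word}, given the state \((A,\sigma)\) at time \(\tau_{m+1}-1\), the next choice \(j\) is uniform on \([n]\setminus A\). The new state is \((A\cup\{j\},\sigma\,(1\;j))\). Its top card is \(\sigma(j)=j\), so it determines \(j\), and hence also \(A\) and \(\sigma\). Distinct triples \((A,\sigma,j)\) therefore lead to distinct states, and
\[
\sum_{\omega\in\Omega_{m+1}}p_{m+1}(\omega)^2
=\sum_{(A,\sigma)\in\Omega_m}\ \sum_{j\notin A}\Bigl(\frac{q_m(A,\sigma)}{n-m}\Bigr)^2
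=\frac1{n-m}\sum_{\omega\in\Omega_m}q_m(\omega)^2.
\]
Multiply by \(N_{m+1}=\frac{(n-m)(m+1)}{m}N_m\).
\end{proof}

\section{Hitting-time mixing}\label{sec:hitting}
The two lemmas of Section~\ref{sec:touched} combine into a recursion that telescopes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(x_m:=\chi^2(p_m)\). Since \(\Omega_1\) is a single point, \(x_1=0\). For \(1\le m<n\), Lemmas~\ref{lem:old} and~\ref{lem:new} give
\[
x_{m+1}\le\frac{m+1}{m}\Bigl(\frac{n-m}{n-m+1}\Bigr)^2x_m+\frac1m.
\]
Dividing by \((m+1)(n-m)^2\), and using \(m+1\ge m\) in the last term, we get
\[
\frac{x_{m+1}}{(m+1)(n-m)^2}\le\frac{x_m}{m(n-m+1)^2}+\frac1{m^2(n-m)^2}.
\]
Summing over \(m\) and using \((a+b)^2\le2a^2+2b^2\) yields
\[
\frac{x_n}{n}
\le\sum_{m=1}^{n-1}\frac1{m^2(n-m)^2}
=\frac1{n^2}\sum_{m=1}^{n-1}\Bigl(\frac1m+\frac1{n-m}\Bigr)^2
\le\frac4{n^2}\sum_{m\ge1}\frac1{m^2}
\le\frac8{n^2}.
\]
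Finally, \(\Omega_n\) is a copy of \(\mathfrak S_n\), and \(p_n\) is the law of \(Y_\tau\). By the Cauchy--Schwarz inequality,
\[
d_{\mathrm{TV}}(\mathcal L(Y_\tau),U_{\mathfrak S_n})\le\tfrac12\sqrt{x_n}\le\sqrt{2/n}.
\qedhere
\]
\end{proof}

\begin{rem}
Although the proof above does not need it, the true order of the distance can be found by quoting an exact enumeration. For \(n\ge3\), the distance lies between \(1/n\) and \(2/n\). The lower bound holds because \(Y_\tau(1)=I_\tau\ne1\).

For the upper bound, let \(\pi\in\mathfrak S_m\) have cycle lengths \(\ell_1,\ldots,\ell_s\). Let \(a_r(\pi)\) count the words of length \(r\) in \((1\;2),\ldots,(1\;m)\) that use every letter and have product \(\pi\). In generating-function form, the theorem of Goulden and Jackson \cite[Theorem 1.1]{GJ} states that
\[
\sum_{r\ge0}a_r(\pi)\frac{u^r}{r!}
=\frac1{m!}\Bigl(2\sinh\frac u2\Bigr)^{m-2}\prod_{i=1}^s2\sinh\frac{\ell_iu}2.
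\]
Given \(\sigma\in\mathfrak S_n\) with \(\sigma(1)=j\ne1\), apply this with \(m=n-1\) and \(\pi=\sigma\,(1\;j)\), regarded as a permutation of \([n]\setminus\{j\}\). Discarding the steps with \(I_t=1\), and integrating the formula against \(e^{-mu}\,du\), we find
\[
\mathbb P(Y_\tau=\sigma)=\sum_{r\ge0}\frac{a_r(\pi)}{m^{r+1}}
=\frac1{m!}\int_0^\infty e^{-u}(1-e^{-u})^{m-2}\prod_{i=1}^s(1-e^{-\ell_iu})\,du
\le\frac1{(m-1)\,m!}.
\]
Thus \(U_{\mathfrak S_n}\ge(1-2/n)\,\mathcal L(Y_\tau)\) pointwise, which gives the upper bound \(2/n\).
\end{rem}

\end{document}
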